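\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\im}{im}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\cO}{\mathcal O}

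\begin{document}

\title[Shephard-Todd-Chevalley Theorem for Hopf actions]
{Shephard-Todd-Chevalley Theorem for\\ Hopf Actions with Skew Polynomial Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a semisimple Hopf algebra $H$ act inner faithfully on an arbitrary
noetherian Artin-Schelter regular algebra $A$, and suppose that $A^H$ is a
skew polynomial ring. We show that $A$ is a braided symmetric algebra, that
$H$ embeds in a twist of a finite group algebra, and that the degrees of
$A^H$ are those of a classical reflection group $W$ of order $\dim H$. We
also determine all pairs $(A,H)$ for which $A^H$ is a commutative polynomial
ring. For these pairs $A\#H$ is isomorphic to the skew group ring of $W$,
and $H\cong kW$ as algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. By the
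theorem of Shephard, Todd and Chevalley, the finite groups $W\subset GL(V)$
for which $\Sym(V)^W$ is a polynomial ring are the groups generated by
reflections, and they are listed in \cite{ShT}. Kirkman, Kuzmanovich and
Zhang \cite{KKZ2} extended both the criterion and the list to groups acting
on skew polynomial rings. They asked what happens when the group is replaced
by a finite dimensional Hopf algebra \cite[Question 0.4]{KKZ2}.

Many semisimple Hopf algebras with regular fixed subrings have been found
since then. They include the Kac-Paljutkin algebra \cite{KKZ3}, three
infinite families \cite{FKMW1}, several algebras of dimension sixteen
\cite{FKMW2}, and duals of group algebras \cite{BR,Cr}. In these papers one
starts from a given class of Hopf algebras, or of regular algebras, and
computes invariants. We go in the opposite direction and recover the action
from a hypothesis on the fixed subring. No Hilbert series is prescribed for
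$A$, and $A$ need not be generated in degree one.

\begin{theorem}[Theorem \ref{thm5.1}]
\label{thm0.1}
Let $H$ be a semisimple Hopf algebra acting inner faithfully on a noetherian
regular algebra $A$. Suppose that $A^H$ is a skew polynomial ring with
generators of degrees $d_1,\dots,d_n$. Then there are a graded vector space
$V$ of dimension $n$ and finite groups $W\subset G\subset GL(V)$ with the
following properties.
\begin{enumerate}
\item[(a)] $W$ is generated by reflections, $|W|=\dim H$, and the basic
invariants of $W$ have degrees $d_1,\dots,d_n$.
\item[(b)] $H$ is a Hopf subalgebra of a Drinfeld twist of $kG$.
\item[(c)] $A$ has the Hilbert series of $\Sym(V)$, and it is the symmetric
algebra of an $H$-linear involutive solution of the braid equation.
\end{enumerate}
If the parameters of $A^H$ are roots of unity, then $A$ is the twist of
$\Sym(V)$ corresponding to {\rm(b)}, and $H$ acts by restriction.
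\end{theorem}

The hypothesis holds for all the regular fixed subrings of
\cite[Theorem 4.5]{KKZ2} and of \cite[Theorem 1.2]{BR}. When $A$ is
generated in degree one we obtain $d_1\cdots d_n=\dim H$, which proves
\cite[Conjecture 1.1]{FKMW2} for skew polynomial fixed subrings
[Corollary \ref{cor5.2}].

If we ask, as Shephard and Todd did, that the fixed subring be an ordinary
polynomial ring, then we can list all the actions. A twist of $kG$ is given
by a Galois algebra $F$, which also twists $\Sym(V)$ to an algebra
$\Sym(V)_F$. An \emph{admissible pair} $(F,E)$ [Definition \ref{def6.1}]
adds to this an abelian normal subgroup $T$ of $G$ and a $1$-cocycle
$\lambda:G\to\widehat T$ compatible with $F$ [Proposition \ref{prop6.4}].
It determines a Hopf algebra $H_{F,E}$ and a subgroup $W=\lambda^{-1}(1)$.

\begin{theorem}[Theorem \ref{thm6.3}]
\label{thm0.2}
Let $H$ be a semisimple Hopf algebra acting inner faithfully on a noetherian
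regular algebra $A$. Then $A^H$ is a commutative polynomial ring if and only
if $(A,H)\cong(\Sym(V)_F,H_{F,E})$ for an admissible pair whose group $W$ is
generated by reflections. In this case there are algebra isomorphisms
$$H\cong kW,\qquad A^H\cong\Sym(V)^W,\qquad A\#H\cong\Sym(V)\#W.$$
\end{theorem}

The closest earlier results treat two special situations. For commutative
$A$, Etingof and Walton \cite{EW} proved that $H$ is a group algebra. For
the mystic reflection groups of \cite{KKZ2}, an isomorphism with the group
algebra of a classical reflection group was constructed in \cite{BB} and
related to a twist in \cite{BBJM}. Theorem \ref{thm0.2} shows that such an
isomorphism exists for every semisimple Hopf action with polynomial
invariants.

We also obtain a criterion in terms of Hilbert series. For a simple
$H$-module $U$ put
$$f_U(t)=\Hilb(\Hom_H(U,A),t)\,/\,\Hilb(A^H,t).$$
We say that the action is \emph{of reflection type} if $f_U'(1)\neq0$ for
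all nontrivial simple $U$. For a group acting on a polynomial ring, this
means that the group is generated by reflections. A commutative ring is
\emph{almost factorial} if it is a normal domain with torsion class group.

\begin{theorem}[Theorem \ref{thm6.6}]
\label{thm0.3}
Let $A$ and $H$ be as in Theorem \ref{thm0.2}, with $A^H$ commutative. Then
$A^H$ is a polynomial ring if and only if it is almost factorial and the
action is of reflection type.
\end{theorem}

The condition on the class group is automatic in the classical case, but it
cannot be omitted here [Example \ref{ex6.7}]. We do not treat regular fixed
subrings that are not skew polynomial rings, such as those of
\cite[Proposition 5.8]{KKZ2}, or Hopf algebras that are not semisimple.

Here is the plan of the proof. After the definitions in Section 1, we assume
that $A$ satisfies a polynomial identity. In Section 2 we remove the
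ramification of $A$, equivariantly, by passing to a Galois cover $R$ of the
invariant center. This is the root construction for orders; compare
\cite{RV,CI}. In Section 3 we show that the resulting family of semisimple
$H$-module algebras becomes constant on a larger cover. In Section 4 we use
the fundamental class in the Hochschild homology of $A$ to prove that $R$ is
a polynomial ring. Section 5 removes the polynomial identity by reduction
modulo $p$, a method used for Hopf actions in \cite{CEW}. Theorems
\ref{thm0.2} and \ref{thm0.3} are proved in Section 6.

\section{Definitions}
\label{sec1}

The field $k$ is always algebraically closed. In Sections 1--4 its
characteristic $p$ may be positive, and a positive integer is called
\emph{tame} if it is nonzero in $k$. By \emph{regular} we mean connected
graded and Artin-Schelter regular \cite[Definition 1.1]{KKZ2}. A \emph{skew
polynomial ring} $k_{q_{ij}}[y_1,\dots,y_n]$ has homogeneous generators of
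positive degrees and relations $y_jy_i=q_{ij}y_iy_j$ for $i<j$, where
$q_{ij}\in k^\times$. If $V$ is a positively graded vector space, $GL(V)$
denotes the group of its graded automorphisms. We write $Z(A)$ for the
center of $A$.

Hopf actions preserve the grading. An action is \emph{inner faithful} if no
nonzero Hopf ideal acts as zero. If $H$ is semisimple and $A$ is noetherian,
then $A$ is a finite $A^H$-module on each side \cite[Theorem 4.4.2]{Mo}. In
characteristic zero a semisimple Hopf algebra is cosemisimple and its
antipode satisfies $S^2=1$, by the theorem of Larson and Radford.

We use the following known results.

\begin{lemma}
\label{lem1.1}
Let $A$ be a noetherian connected graded PI algebra of finite global
dimension $n$.
\begin{enumerate}
\item[(a)] \cite{SZ} $A$ is a regular domain of GK-dimension $n$ and a
maximal order. It is finite over $Z(A)$, which is a finitely generated
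normal domain.
\item[(b)] \cite[Theorem 3.1]{E} If a finite dimensional Hopf algebra $H$
acts on $A$, then $Z(A)$ is integral over $Z(A)\cap A^H$.
\item[(c)] \cite{V1,V2} The bimodule $\omega_A=H^n_\fm(A)^*$ is freely
generated on each side by one homogeneous element, and
$\HH_n(A,\omega_A^{-1})\cong Z(A)$ as graded $Z(A)$-modules.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $G$ be a finite group of tame order. A \emph{$G$-Galois algebra} is a
semisimple algebra $F$ with an action of $G$ such that $F^G=k$ and
$\dim F=|G|$. Equivalently, $F=\Ind_\Gamma^G\End(U)$, where $U$ is an
irreducible projective representation of a subgroup $\Gamma$ and
$(\dim U)^2=|\Gamma|$.
\end{definition}

\begin{lemma}[\cite{Mv,Sc,D}]
\label{lem1.3}
Let $F$ be a $G$-Galois algebra and put $H_F=\End_G(F)$.
\begin{enumerate}
\item[(a)] $F$ is a Galois extension of $k$ with group $G$. In particular
$F\cong kG$ as $G$-modules, and $M=F\otimes M^G$ for every $G$-equivariant
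$F$-module $M$.
\item[(b)] There is a unique coproduct on $H_F$ with
$h(ab)=\sum h_1(a)h_2(b)$. It makes $H_F$ a Drinfeld twist of $kG$, and
every twist arises in this way.
\item[(c)] The functor $M\mapsto M_F:=(M\otimes F)^G$ is a
dimension-preserving tensor equivalence from $G$-modules to $H_F$-modules.
\end{enumerate}
\end{lemma}

By (b), a Hopf action on $F$ that commutes with $G$ is given by a Hopf
algebra map to $H_F$. By (a), $\End(F)$ is free over $F$ on a basis of
$H_F$, whether $F$ multiplies the values on the left or on the right. Also
$F$ is free of rank one over $H_F$. So the Nichols-Zoeller theorem gives
\begin{equation}
\label{1.3.1}
\dim F^H=|G|/\dim H\quad\text{for each Hopf subalgebra }H\subset H_F.
\tag{1.3.1}
\end{equation}

\begin{definition}
A \emph{symmetry} on a graded vector space $M$ is an involution $c$ of
$M\otimes M$ that satisfies the braid equation and maps $M_i\otimes M_j$ to
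$M_j\otimes M_i$. Its \emph{symmetric algebra} is the quotient of the tensor
algebra of $M$ by the ideal generated by $\im(1-c)$.
\end{definition}

Let $G\subset GL(V)$. Then $\Sym(V)_F$ is the symmetric algebra of the
$H_F$-linear symmetry on $V_F$ induced by the flip. It is finite over the
central subalgebra $\Sym(V)^G$, and the Koszul complex of $\Sym(V)$ yields a
finite free resolution of its trivial module. So it is noetherian and
regular. The action of $H_F$ on it is faithful, because every simple
$G$-module occurs in $\Sym(V)$.

\section{Ramification and covers of the invariant center}
\label{sec2}

The following hypothesis is in force in Sections 2, 3 and 4.

\begin{hypothesis}
\label{hyp}
$A$ is a noetherian regular algebra of dimension $n$, and $H$ is a
semisimple Hopf algebra with $S^2=1$ acting inner faithfully on $A$. The
ring $B=A^H$ satisfies one of the following conditions.
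\begin{enumerate}
\item[(i)] $B=k_{q_{ij}}[y_1,\dots,y_n]$, where $q_{ij}^m=1$ for a tame
integer $m$. If $p>0$, then $p>n$ and $p>(\dim H)^2$.
\item[(ii)] $p=0$, and $B$ is commutative and almost factorial.
\end{enumerate}
\end{hypothesis}

In both cases $B$ is a maximal order, finite over its center $Y$, and every
element of $\Cl(Y)$ has tame order. Indeed, in case (i) $Y$ is spanned by
monomials, and it is isomorphic to the ring of invariants of a subgroup of
$\mu_m^n$ in a polynomial ring.

Since $A$ is finite over $B$, it is PI and Lemma \ref{lem1.1} applies. Put
$$Z=Z(A)\cap B,\qquad K=\operatorname{Frac}Z,\qquad Q=A\otimes_ZK.$$
Then $Z$ is finitely generated, $A$ is finite over $Z$, and $Z=Z(A)\cap K$
is normal. The ring $Q$ is a division algebra on which $H$ acts
$K$-linearly. The subring $Q^H$ is the quotient division ring of $B$, with
center $K_B=\operatorname{Frac}Y$. Let $d$ and $r$ be the PI degrees of $Q$
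and $Q^H$, and let $N=[Q:Q^H]$. Thus
$$[Q:K]=d^2\,[Z(Q):K]=N\,r^2\,[K_B:K].$$

\begin{lemma}
\label{lem2.2}
\begin{enumerate}
\item[(a)] For every field $K'\supset K$, the algebra $Q\otimes_KK'$ has no
proper nonzero $H$-stable ideal.
\item[(b)] $[Z(Q):K]\le\dim H$, $N\le\dim H$, and $[K_B:K]\le(\dim H)^2$.
\item[(c)] The integers $r$ and $d$ are tame, and so is the order of each
element of $\Cl(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left and right multiplications and $H$ generate a subalgebra of
$\End_K(Q)$. It acts irreducibly and has commutant $Z(Q)\cap Q^H=K$. So it
equals $\End_K(Q)$.

(b) Let $I$ be a maximal ideal of $\overline Q=Q\otimes_K\overline K$. The
kernel of the natural map $\overline Q\to\Hom_k(H,\overline Q/I)$ is a
proper $H$-stable ideal, hence zero. So $[Q:K]\le d^2\dim H$. Next, $Q$ is a
simple $Q\#H$-module with commutant $Q^H$. By density $Q\#H$ maps onto
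$\End(Q_{Q^H})$, and so $N\le\dim H$. Finally, $K_BZ(Q)$ centralizes the
division algebra $Q^HZ(Q)$. By the double centralizer theorem it has degree
at most $N$ over $Z(Q)$.

(c) In case (i) $r$ divides a power of $m$. So $[Q:K]$ is tame by (b), and
hence so is $d$. The composite of $\Cl(Z)\to\Cl(Y)$ with the norm is
multiplication by $[K_B:K]$, which gives the last assertion.
\end{proof}

Let $\Tr(a)$ be the trace of left multiplication $L_a$ on the $K$-space $Q$.
We have $L_{h\cdot a}=\sum h_1L_aS(h_2)$ and $S^2=1$. Therefore
\begin{equation}
\label{2.2.1}
\Tr(h\cdot a)=\varepsilon(h)\Tr(a),\qquad
\Tr((h\cdot a)b)=\Tr(a\,(S(h)\cdot b)).
\tag{2.2.1}
\end{equation}

Let $\fp$ be a height one prime of $Z$, let $\pi$ be a uniformizer of
$Z_\fp$, and let $J$ be the Jacobson radical of $A_\fp$. Put
$A_\fp^\sharp=\{a\in Q\mid\Tr(aA_\fp)\subset Z_\fp\}$.

\begin{lemma}
\label{lem2.3}
We have $A_\fp^\sharp=\pi^{-1}J$, and $J^e=\pi A_\fp$ for a tame integer
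$e=e(\fp)$. All the powers $J^i$, $i\in\mathbb Z$, are $H$-stable.
\end{lemma}

\begin{proof}
The ring $A_\fp$ is a maximal $Z_\fp$-order. Its fractional ideals are
principal on each side, and they form the free abelian group on the maximal
ideals $P_i$. These correspond to the maximal ideals of its center
\cite{Re}. So $J=\prod P_i$ and $\pi A_\fp=\prod P_i^{e_i}$ for some $e_i$.

The dimension of $A_\fp/P_i^{e_i}$ over the residue field of $Z_\fp$ is
$d^2$ times an integer at most $[Z(Q):K]$. It is therefore tame, and so is
its divisor $e_i$. The kernel of the trace form on
$A_\fp/\pi A_\fp=\prod A_\fp/P_i^{e_i}$ is an ideal containing the radical.
By the dimension count it contains the identity of no factor. Hence
$\pi A_\fp^\sharp\cap A_\fp=J$. Comparing exponents of the $P_i$ gives
$\pi A_\fp^\sharp=J$. By \eqref{2.2.1}, $J$ is $H$-stable.

Let $e=\max e_i$. The ideal $I=\pi^{-1}J^e=\prod P_i^{e-e_i}$ is $H$-stable.
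The $\pi$-adic completion $\widehat A$ of $A_\fp$ has one direct factor for
each $P_i$, and $\bigcap_jI^j\widehat A$ is the product of the factors with
$e_i=e$. This ideal is nonzero and $H$-stable. By Lemma \ref{lem2.2}(a),
$e_i=e$ for all $i$. The last assertion follows from $J^{i-e}=\pi^{-1}J^i$.
\end{proof}

Only finitely many $\fp$ have $e(\fp)>1$. They are permuted by the connected
group $k^\times$ that defines the grading, so they are homogeneous.

\begin{definition}
A \emph{cover} is a $\mathbb Q$-graded normal domain $R$, finite over its
graded subring $Z$, with the following property: $L=\operatorname{Frac}R$ is
Galois over $K$ of tame degree, with ramification index $e(\fp)$ over every
height one prime $\fp$. We write $G=\operatorname{Gal}(L/K)$.
\end{definition}

After clearing denominators, the grading of $R$ is an action of $k^\times$.
This action normalizes the finite group $G$ and hence commutes with it.

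\begin{lemma}
\label{lem2.5}
\begin{enumerate}
\item[(a)] Covers exist.
\item[(b)] Let $R$ be a cover, and let $R\subset R'$ be a finite extension
of graded normal domains that is unramified in codimension one. Suppose that
the field extension has degree at most $(\dim H)^2$, or is obtained by
extracting a root of tame order. Then $R'$ is contained in a cover.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the facts that minimal primes of graded rings are homogeneous and
that normalizations of graded domains are graded.

(a) If $e(\fp)>1$, then $s\fp$ is the divisor of a homogeneous element $f$
for some tame $s$. Adjoining an $se(\fp)$-th root of $f$ gives ramification
index $e(\fp)$ at $\fp$ and no ramification at other height one primes. Do
this for each such $\fp$ and normalize.

(b) The Galois closure of $\operatorname{Frac}R'$ over $L$ has tame degree
and is unramified in codimension one. The same holds for the compositum of
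its $K$-conjugates. This compositum is the fraction field of a quotient of
$R'\otimes_Z\cdots\otimes_ZR'$ by a minimal prime. So the normalization of
$Z$ in it is graded.
\end{proof}

Fix a cover $R$. For each $\fp$ let $\varpi$ generate the Jacobson radical
of the semilocal Dedekind domain $R_\fp$. Inside $Q\otimes_KL$ define
$$\tA_\fp=\sum_{i\in\mathbb Z}J^i\otimes\varpi^{-i}R_\fp,\qquad
\tA=\bigcap_\fp\tA_\fp .$$
For almost all $\fp$ we have $\tA_\fp=A\otimes_ZR_\fp$. So $\tA$ is a finite
reflexive $R$-algebra with localizations $\tA_\fp$. It is graded, and it
carries commuting actions of $G$ and $H$. By construction
\begin{equation}
\label{2.5.1}
J\tA_\fp=\varpi\tA_\fp .
\tag{2.5.1}
\end{equation}
If $R$ is enlarged, $\tA$ is replaced by the reflexive hull of its pullback.

\begin{proposition}
\label{prop2.6}
We have $\tA^G=A$, and the trace form of $\tA_\fp$ over $R_\fp$ is perfect
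for every $\fp$.
\end{proposition}

\begin{proof}
Put $D=[Q:K]$. Choose a $Z_\fp$-basis $\{b_\alpha\}$ of $A_\fp$ adapted to
the chain $A_\fp\supset J\supset\cdots\supset J^e=\pi A_\fp$, with
$b_\alpha\in J^{i_\alpha}\setminus J^{i_\alpha+1}$. Each of the values
$0,\dots,e-1$ occurs $D/e$ times among the $i_\alpha$. The elements
$b_\alpha\otimes\varpi^{-i_\alpha}$ form an $R_\fp$-basis of $\tA_\fp$.
Since $i_\alpha<e$, we get $\tA_\fp\cap Q=A_\fp$. A maximal order is
reflexive, so $\tA^G=A$.

By Lemma \ref{lem2.3}, $A_\fp^\sharp/A_\fp$ has length $(e-1)D/e$ over
$Z_\fp$. So the discriminant of $\{b_\alpha\}$ generates
$\varpi^{(e-1)D}R_\fp$. Since $2\sum i_\alpha=(e-1)D$, the discriminant of
$\tA_\fp$ is a unit.
\end{proof}

\section{Families of semisimple module algebras}
\label{sec3}

Let $X\subset\Spec R$ be the set of smooth points at which $\tA$ is locally
free. Its complement has codimension at least two. By Proposition
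\ref{prop2.6}, the fibers of $\tA$ over $X$ are $H$-module algebras with
nondegenerate trace form. We will show that this family is constant when $R$
is large enough.

\begin{lemma}
\label{lem3.1}
Let $F$ be a finite dimensional $H$-module algebra with nondegenerate trace
form.
\begin{enumerate}
\item[(a)] $F$ has an $H$-invariant separability idempotent, and $F^H$ is
semisimple.
\item[(b)] Suppose that $Z(F)\cap F^H=k$. In the group of $H$-linear algebra
automorphisms of $F$, the conjugations by units of $F^H$ form a subgroup of
index at most $\dim F/\dim F^H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The identities \eqref{2.2.1} hold in $F$. If $\{f_i\}$ and $\{f^i\}$ are
dual bases for the trace form, then $\sum f_i\otimes f^i$ is therefore
invariant. It satisfies $\sum f_if^i=1$ and
$\sum af_i\otimes f^i=\sum f_i\otimes f^ia$. The normalized integral of $H$
projects $F$ orthogonally onto $F^H$. So the form is nondegenerate on $F^H$,
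and $F^H$ has no nonzero nilpotent ideal.

(b) The orthogonal complement of an $H$-stable ideal is an $H$-stable
complementary ideal. The identities of the two ideals are then central and
invariant. So $F$ has no proper nonzero $H$-stable ideal.

For an $H$-linear automorphism $\sigma$, let $F_\sigma$ be $F$ with the
right action twisted by $\sigma$. It is a simple $H$-equivariant bimodule.
We have $F_\sigma\cong F_\tau$ exactly when $\sigma\tau^{-1}$ is conjugation
by a unit of $F^H$. The equivariant bimodule maps $F\otimes F\to F_\sigma$
correspond to the elements of $F^H$. Hence $F\otimes F$ maps onto the direct
sum of $\dim F^H$ copies of each isomorphism class $F_\sigma$. Now compare
dimensions.
\end{proof}

Put $\tB=\tA^H$. It is a direct summand of $\tA$, and
$\tB_\fp=\sum_i(J^i)^H\otimes\varpi^{-i}R_\fp$.

\begin{lemma}
\label{lem3.2}
The cover $R$ can be chosen so that the following hold.
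\begin{enumerate}
\item[(a)] $\tB=R\otimes E$, where $E=\tB_0\cong\prod_{v\in\Sigma}M_r(k)$
and $\Sigma=\Hom_K(K_B,L)$ is the set of field embeddings.
\item[(b)] $G$ permutes the primitive central idempotents $1_v$ of $E$
transitively. The stabilizer $G_v$ satisfies $R^{G_v}=v(Y)$.
\item[(c)] In case {\rm(i)}, for each $v$ there are homogeneous elements
$t_j\in R$ with $\deg t_j=\deg y_j$ and $v(Y)\subset k[t_1,\dots,t_n]$.
\end{enumerate}
These properties persist in all larger covers.
\end{lemma}

\begin{proof}
By Lemma \ref{lem3.1}(a), $\tB$ is separable over $X$. Its center is
therefore \'etale over $X$. The center is graded and has generic fiber
$K_B\otimes_KL$. By Lemmas \ref{lem2.2}(b) and \ref{lem2.5}(b) we may assume
that it is $\prod_{v\in\Sigma}R$. Then (b) follows from Galois theory and
the normality of $Y$, and each $1_v\tB$ is Azumaya of degree $r$ over $X$.
This finishes case (ii), where $r=1$.

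Assume (i). The $(J^i)^H$ and $y_jB_\fp$ are fractional ideals of the
maximal order $B_\fp$, so they commute with one another. Hence $y_j$
normalizes $\tB$. At a height one prime of $R$, the ideal $y_j1_v\tB$ of the
Azumaya algebra $1_v\tB$ is generated by a power of the uniformizer. It
follows that the divisor of $v(y_j^m)\in R$ is divisible by $m$. By Lemma
\ref{lem2.5}(b) we may assume that $v(y_j^m)=t_j^m$ for a homogeneous
$t_j\in R$.

The elements $u_j=t_j^{-1}y_j1_v$ now lie in $1_v\tB$ and have degree zero.
They satisfy $u_j^m=1_v$ and $u_ju_i=q_{ij}u_iu_j$. So they generate a
finite dimensional semisimple $k$-algebra $E_v$. This algebra spans the
central simple $L$-algebra $1_v(Q^H\otimes_KL)$. Therefore $E_v$ has center
$k$, and $E_v\cong M_r(k)$. The order $R\otimes E_v$ is maximal, so it equals
$1_v\tB$. This proves (a). If a monomial in the $y_j$ is central, the same
monomial in the $u_j$ is a scalar. This proves (c).
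\end{proof}

\begin{proposition}
\label{prop3.3}
The cover $R$ can be chosen so that, in addition, $\tA=R\otimes F$, where
$F=\tA_0$ is semisimple and $F^H=E$.
\end{proposition}

\begin{proof}
Let $n_{vw}$ be the rank of $1_v\tA1_w$. It is divisible by $r^2$, and
$\sum_wn_{vw}=Nr^2$. So each nonzero $n_{vw}$ is tame. Join $v$ and $w$ by
an edge if $n_{vw}\ne0$. By Lemma \ref{lem2.2}(a) the resulting graph on
$\Sigma$ is connected.

Let $F$ be the fiber of $\tA$ at a closed point of $X$. Then $F^H=E$, and
$Z(F)\cap E=k$ because the graph is connected. Let $\mathbb G$ be the group
scheme of $H$-linear automorphisms of $F$ that fix $E$ pointwise.
Conjugation embeds the torus $\mathbb T=Z(E)^\times/k^\times$ in
$\mathbb G$. By Lemma \ref{lem3.1}(b) it has index at most $N$.

\smallskip\noindent\emph{Step 1: the family is locally trivial.}
Let $P\to X$ be the scheme of those $H$-linear algebra isomorphisms
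$F\otimes\cO_X\to\tA|_X$ that are the identity on $E$. We check that $P$ is
smooth over $X$. Let $\Spec C$ be an $X$-scheme, let $I\subset C$ be an
ideal with $I^2=0$, and suppose that we are given a point of $P$ over $C/I$.
The algebra $E\otimes E^{op}\otimes H$ is semisimple. So the given map lifts
to an $H$-linear $E$-bimodule map $\phi:F\to\tA\otimes_RC$ that is the
identity on $E$. Put
$$\gamma(a,b)=\phi(ab)-\phi(a)\phi(b),\qquad
\eta(a)=\sum_i\phi(f_i)\gamma(f^i,a),$$
where $\sum f_i\otimes f^i$ is as in Lemma \ref{lem3.1}(a). Then $\gamma$ is
a Hochschild cocycle with values in $I(\tA\otimes_RC)$, and the cocycle
identity gives
$$\gamma(a,b)=\phi(a)\eta(b)-\eta(ab)+\eta(a)\phi(b).$$
The map $\eta$ is $H$-linear and vanishes on $E$. So $\phi+\eta$ is the
required lift.

In particular the image of $P$ is open and nonempty. This holds for every
choice of fiber $F$, and $X$ is irreducible. So all closed fibers are
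isomorphic, and $P$ is a torsor under the smooth group $\mathbb G$.

\smallskip\noindent\emph{Step 2: reduction to the torus.}
The quotient $P/\mathbb T$ is finite \'etale over $X$ of degree at most $N$.
The grading group $k^\times$ acts on it and preserves its components. By
Lemma \ref{lem2.5}(b) we may enlarge $R$, and replace $X$ by its preimage,
so that $P/\mathbb T$ has a section. Then $P$ is induced from a
$\mathbb T$-torsor. Thus there are line bundles $\mathcal L_v$ on $X$ with
$$1_v\tA1_w|_X\cong(\mathcal L_v\otimes\mathcal L_w^{-1})^{\oplus n_{vw}}.$$

\smallskip\noindent\emph{Step 3: the line bundles have finite order.}
Let $\mathcal C$ be the group obtained from $\Cl(R)$ by inverting all tame
integers, and let $c_v\in\mathcal C$ be the class of $\mathcal L_v$. Only
the differences $c_v-c_w$ matter, and $|\Sigma|$ is tame. So we may
translate the $c_v$ to make $\sum_vc_v=0$. An element $g\in G$ carries
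$1_v\tA1_w$ to $1_{gv}\tA1_{gw}$. Taking determinants, we find that
$g(c_v-c_w)=c_{gv}-c_{gw}$ for each edge. Hence $gc_v-c_{gv}$ is independent
of $v$. Its sum over $v$ is zero, and therefore
\begin{equation}
\label{3.3.1}
gc_v=c_{gv}.
\tag{3.3.1}
\end{equation}
Now $|G_v|c_v=\sum_{g\in G_v}gc_v$ is a norm, so it comes from the class
group of $R^{G_v}\cong Y$. Every element of $\Cl(Y)$ has tame order. Hence
$c_v=0$.

So each $\mathcal L_v\otimes\mathcal L_w^{-1}$ has tame order $s$ in
$\Cl(R)$. Represent it by a homogeneous divisor $\Delta$ and write
$s\Delta=\operatorname{div}f$ with $f$ homogeneous. Adjoining an $s$-th root
of $f$ is unramified in codimension one and makes $\Delta$ principal. After
another use of Lemma \ref{lem2.5}(b), the reflexive module $\tA$ is free
over $R$.

\smallskip\noindent\emph{Step 4: the generators have degree zero.}
The discriminant of $\tA$ is now a unit. The discussion before Step 1
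therefore applies to the graded algebra $F'=\tA/R_{>0}\tA$. Its grading is a
one-parameter group of $H$-linear automorphisms fixing $E$, so it lies in
$\mathbb T$. Thus $1_vF'1_w$ is concentrated in a single degree $a_v-a_w$,
where $a_v\in\mathbb Q$ and $\sum a_v=0$. Since $G$ preserves degrees, the
proof of \eqref{3.3.1} gives $a_{gv}=a_v$. By transitivity all $a_v$ are
zero. Hence $\tA=R\otimes\tA_0$.
\end{proof}

\section{The root of unity case}
\label{sec4}

Fix $R$ and $F$ as in Proposition \ref{prop3.3}, so that
$A=(R\otimes F)^G$. Let $\theta$ be a generator of $\omega_A$ and let $\ell$
be its degree. For a commutative normal graded domain of dimension $n$, we
identify the graded canonical module $\omega$ with the module of rational
$n$-forms that are regular in codimension one.

\begin{lemma}
\label{lem4.1}
We have $\omega_R=R\theta_0$ with $\deg\theta_0=\ell$. There is a unit
$u\in F$ such that $uA=Au$ and $\omega_A\cong uA(-\ell)$ as bimodules.
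\end{lemma}

\begin{proof}
Local duality gives $\omega_A\cong\Hom_Z(A,\omega_Z)$. The trace form
identifies this bimodule with a lattice in $Q\otimes_K\Omega^n_K$, whose
localization at $\fp$ is $A_\fp^\sharp\omega_Z=\pi^{-1}J\omega_Z$. The
ramification of $R$ over $\fp$ is tame of index $e$, so
$(\omega_R)_\fp=\pi^{-1}\varpi R_\fp\,\omega_Z$. By \eqref{2.5.1}, the
reflexive modules $\theta\tA$ and $\omega_R\otimes F$ agree at every $\fp$.
They are therefore equal. So the graded $R$-module $\omega_R\otimes F$ is
free on generators of degree $\ell$, and $\omega_R=R\theta_0$. It follows
that $\theta=\theta_0\otimes u$ for a unit $u$ of $F$. Finally,
$\omega_A=\theta A=A\theta$.
\end{proof}

\begin{proposition}
\label{prop4.2}
$R$ is a polynomial ring on $n$ homogeneous generators.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem1.1}(c) and \ref{lem4.1}, there is a class
$\xi\in\HH_n(A,u^{-1}A)$ of degree $\ell$ that is not $Z$-torsion. Its image
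in $\HH_n(Q,u^{-1}Q)$ is nonzero. The extension $L/K$ is finite and
separable, and $u^{-1}Q\otimes_KL=Q\otimes_KL=L\otimes F$. So \'etale base
change gives
$$\HH_n(Q,u^{-1}Q)\otimes_KL\cong\HH_n(L\otimes F).$$
Thus $\xi$ has nonzero image under the composite
$$\HH_n(A,u^{-1}A)\longrightarrow\HH_n(R\otimes F)
\longrightarrow\HH_n(L\otimes F).$$
Since $F$ is a product of matrix algebras, Morita invariance gives a class
of degree $\ell$ in $\HH_n(R)$ with nonzero image in $\HH_n(L)$.

The map $x_0\otimes\cdots\otimes x_n\mapsto x_0\,dx_1\wedge\cdots\wedge dx_n$
induces an isomorphism $\HH_n(L)\cong\Omega^n_L$, because $n!$ is tame.
Hence there are homogeneous elements $x_1,\dots,x_n\in R$ for which
$dx_1\wedge\cdots\wedge dx_n$ is nonzero and has degree at most $\ell$. This
form lies in $\omega_R=R\theta_0$, so it generates $\omega_R$.

The rest is a graded form of Nobile's theorem on the Nash blowup \cite{N}.
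Define derivations $\partial_i$ of $L$ by $df=\sum\partial_i(f)\,dx_i$. For
$f\in R$, replacing $dx_i$ by $df$ in the generator gives another element of
$\omega_R$. So $\partial_i(R)\subset R$. Let $f\in R$ be homogeneous of
positive degree. If $p=0$, then
$$(\deg f)f=\sum_i(\deg x_i)\,x_i\,\partial_i(f),$$
and $f\in(x_1,\dots,x_n)$. If $p>0$, the $x_i$ form a $p$-basis of $L$, and
$f=\sum_af_a^px^a$ with $0\le a_i<p$ and $f_a\in L$. Apply the operators
$\partial^a$ in order of decreasing $\sum a_i$. This shows that each $f_a^p$
lies in $R$, and then $f_a\in R$ by normality. So
$f\in(x_1,\dots,x_n)+R_{>0}^2$. In both cases the $x_i$ generate $R$, and
$\dim R=n$.
\end{proof}

\begin{theorem}
\label{thm4.3}
Assume Hypothesis \ref{hyp}. There are a graded vector space $V$ of
dimension $n$, a finite group $G\subset GL(V)$ of tame order, a $G$-Galois
algebra $F$, and a Hopf algebra embedding $H\subset H_F$ such that
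$A\cong\Sym(V)_F$ as $H$-module algebras.

In case {\rm(i)}, $G$ has a subgroup $W$ of order $\dim H$ such that
$\Sym(V)^W$ is a polynomial ring with generators of degrees
$\deg y_1,\dots,\deg y_n$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop4.2} and Maschke's theorem, $R=\Sym(V)$ for a
$G$-stable graded subspace $V$. The finite $A$-module $\tA=R\otimes F$ has
depth $n$, so it is free by the Auslander-Buchsbaum formula. Let $b\ge0$ be
the largest degree of an element of a homogeneous basis. The top degree of
$H^n_\fm(\tA)$ is $b-\ell$ when computed over $A$. By Lemma \ref{lem4.1} it
is $-\ell$ when computed over $R$. So $b=0$, and a basis of $F$ is an
$A$-basis of $\tA$.

It follows that $A$ and $R$ have the same Hilbert series. In particular the
degrees in $V$ are integers. The rank of $\tA$ over $A$ is $[L:K]$, so
$\dim F=|G|$. Also $F^G=A_0=k$. Hence $F$ is a Galois algebra and
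$A=\Sym(V)_F$. The action of $H$ on $F$ commutes with $G$, so it is given by
a Hopf algebra map $H\to H_F$. This map is injective by inner faithfulness.

In case (i), Lemma \ref{lem3.2} gives
$R^{G_v}\subset k[t_1,\dots,t_n]\subset R$. The middle ring has dimension
$n$, so it is a polynomial ring and is normal. Hence it equals $R^W$ for a
subgroup $W\subset G_v$. Comparing Hilbert series at $t=1$ and using
\eqref{1.3.1}, we get $|W|=N=\dim F/\dim F^H=\dim H$.
\end{proof}

\section{Reduction modulo $p$ and the proof of the Main Theorem}
\label{sec5}

From now on $k$ has characteristic zero.

\begin{theorem}
\label{thm5.1}
Let $H$ be a semisimple Hopf algebra acting inner faithfully on a noetherian
regular algebra $A$, with $A^H=k_{q_{ij}}[y_1,\dots,y_n]$. Then the
conclusions of Theorem \ref{thm0.1} hold.
\end{theorem}

\begin{proof}
Put $B=A^H$. Since $B$ is regular, $A$ is a finite free $B$-module on each
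side, and $A$ has dimension $n$ \cite[Lemma 1.10]{KKZ1}. If the $q_{ij}$ are
roots of unity, we apply Theorem \ref{thm4.3} and the classical
Shephard-Todd-Chevalley Theorem. Now let the $q_{ij}$ be arbitrary.

\smallskip\noindent\emph{Reduction.}
Choose a homogeneous right $B$-basis of $A$ consisting of $1$ and elements
killed by the integral of $H$. Let $\cO\subset k$ be a finitely generated
subring containing the $q_{ij}^{\pm1}$, over which $H$ and the normalized
integrals of $H$ and $H^*$ are defined. Let $A_\cO$ be the span of the
chosen basis over $B_\cO=\cO_{q_{ij}}[y_1,\dots,y_n]$. After adding finitely
many structure constants to $\cO$, the following hold: $A_\cO$ is an
$H_\cO$-module algebra, its fixed subring is $B_\cO$, and it is finite over
$B_\cO$ on the left as well.

We may also assume that the minimal resolution of $k_A$ is defined over
$\cO$. The homology of the augmented complex over $\cO$ is $\cO$-torsion and
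finite over $B_\cO$, so it vanishes once we invert one element of $\cO$. The
complex is then split exact over $\cO$. Inner faithfulness means that $H$
acts faithfully on $(A_{\le j})^{\otimes j}$ for large $j$. After a further
localization the same is true on every fiber. Finally, we make $\cO$ smooth
over $\mathbb Z$ and invert all primes up to $\max(n,(\dim H)^2)$.

Let $\kappa$ be the algebraic closure of the residue field at any closed
point of $\Spec\cO$. In $\kappa$ the $q_{ij}$ are roots of unity of tame
order. The algebra $A_\kappa$ is noetherian and PI of global dimension $n$,
so it is regular. Hypothesis \ref{hyp}(i) holds. Theorem \ref{thm4.3}
provides $V$, $G$, $W$ and $F$ over $\kappa$.

\smallskip\noindent\emph{Proof of {\rm(a)}.}
Fix one closed point. Since $|G|$ is tame, the graded $G$-module $V$ lifts
to characteristic zero, and $\Sym(V)^W$ keeps its Hilbert series. By the
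nonmodular form of the classical theorem, $W$ is generated by reflections,
and these lift to reflections. This proves (a), as well as the assertion
about Hilbert series in (c).

\smallskip\noindent\emph{Proof of {\rm(b)}.}
Let $\mathbb W$ be the ring of Witt vectors of $\kappa$. The lifts
$\cO\to\mathbb W$ of $\cO\to\kappa$ form a $p$-adic polydisc, and each
nonzero element of $\cO$ vanishes on a nowhere dense subset of it. So we can
choose an injective lift. The projective representation that defines $F$
lifts to $\mathbb W$. Hence so do $F$ and $H_F$. By
\cite[Theorems 2.1 and 2.2]{EG}, semisimple cosemisimple Hopf algebras over
$\kappa$, and the homomorphisms between them, lift uniquely to $\mathbb W$.
So $H_\cO\otimes_\cO\mathbb W$ embeds in the lift of $H_F$. In
characteristic zero, Galois algebras are defined over $\overline{\mathbb Q}$.
By the Nullstellensatz an embedding therefore exists over the algebraic
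closure of $\operatorname{Frac}\cO$, and so over $k$.

\smallskip\noindent\emph{Proof of {\rm(c)}.}
Let $M$ be the module of indecomposables $(A_\cO)_{>0}/(A_\cO)_{>0}^2$. It
is free over $\cO$, by the choice of the resolution. Let $j$ bound the
degrees of the generators and relations of $A$. Over a geometric point of
$\Spec\cO$, consider pairs $(\iota,c)$ with the following properties:
$\iota:M\to A_{>0}$ is a graded $H$-linear section, $c$ is an $H$-linear
symmetry on $M$, and $\iota$ induces a homomorphism from the symmetric
algebra of $c$ to $A$ that is bijective in degrees at most $j$.

These pairs form a constructible subset of an affine space over $\cO$. By
Theorem \ref{thm4.3}, its image in $\Spec\cO$ contains every closed point.
The image is constructible, so it contains the generic point. Hence such a
pair exists over $k$. By the choice of $j$, the homomorphism is an
isomorphism.
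\end{proof}

\begin{corollary}
\label{cor5.2}
In the situation of Theorem \ref{thm0.1}, suppose that $A$ is generated in
degree one. Then $A$ is quadratic with Hilbert series $(1-t)^{-n}$, and
$d_1\cdots d_n=\dim H$. In particular, no semisimple Hopf action on a cubic
regular algebra has a skew polynomial fixed subring.
\end{corollary}

\begin{proof}
In the proof above, $V$ has the graded dimension of $A_{>0}/A_{>0}^2$, so it
lies in degree one. The order of $W$ is then the product of its degrees.
\end{proof}

\section{The Hopf algebras $H_{F,E}$}
\label{sec6}

Let $G\subset GL(V)$ be finite and let $F$ be a $G$-Galois algebra. Let
$E=\bigoplus_vk1_v$ be a $G$-stable commutative semisimple subalgebra of
$F$. Since $F^G=k$, the group $G$ permutes the $1_v$ transitively. Fix one
index $v$ and let $W$ be its stabilizer. Let $T$ be the set of elements of
$G$ that act on $F$ as conjugation by a unit of $E$. This is an abelian
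normal subgroup of $G$ contained in $W$.

The group $T$ acts on each nonzero space $1_vF1_w$ by a character. The
extension $F^T\subset F$ is Galois, so $F$ is strongly graded by
$\widehat T$. Every character of $T$ therefore occurs in $1_vF$. This gives
\begin{equation}
\label{6.0.1}
|T|\le\dim E.
\tag{6.0.1}
\end{equation}
If equality holds, the $1_vF1_w$ are exactly the $T$-isotypic components of
$1_vF$. The corresponding statement holds for $F1_v$.

\begin{definition}
\label{def6.1}
The pair $(F,E)$ is \emph{admissible} if $|T|=\dim E$. We let
$H_{F,E}\subset H_F$ be the algebra of $G$-linear $E$-bimodule endomorphisms
of $F$.
\end{definition}

\begin{proposition}
\label{prop6.2}
Let $(F,E)$ be admissible. Put $H=H_{F,E}$ and $A=\Sym(V)_F$.
\begin{enumerate}
\item[(a)] $H$ is a Hopf subalgebra of $H_F$ of dimension $|W|$, and
$F^H=E$.
\item[(b)] $A^H\cong\Sym(V)^W$ and $A\#H\cong\Sym(V)\#W$ as graded algebras.
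In particular $H\cong kW$ as algebras.
\item[(c)] There is a bijection $\rho\mapsto U_\rho$ from simple $W$-modules
to simple $H$-modules that matches the trivial modules and satisfies
$\Hom_H(U_\rho,A)\cong\Hom_W(\rho,\Sym(V))$ as graded vector spaces.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The left $E$-linear elements of $H_F$ form the algebra $\End_W(1_vF)$.
They preserve the $T$-isotypic components of $1_vF$, so they are right
$E$-linear too. By symmetry, either one-sided condition defines $H$, and
$H=\End_W(F1_v)$.

Let $h\in H$, and write $\Delta(h)=\sum h_1\otimes h_2$ with the $h_2$
linearly independent. For $x\in E$ and $a,b\in F$ we have
$$\sum\bigl(h_1(xa)-xh_1(a)\bigr)h_2(b)=0.$$
The $h_2$ are independent over $F$, by the remarks after Lemma \ref{lem1.3}.
So each $h_1$ lies in $H$, and $\Delta(H)\subset H\otimes H_F$. Right
linearity gives $\Delta(H)\subset H_F\otimes H$ in the same way. Thus $H$ is
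a finite dimensional subbialgebra, and hence a Hopf subalgebra.

We have $E\subset F^H$, so $\dim H\le|W|$ by \eqref{1.3.1}. Let $m_\rho$ be
the multiplicity of $\rho$ in $F1_v$. Then $\sum m_\rho\dim\rho=|W|$ and
$\sum m_\rho^2=\dim H$. Hence
$$\sum_\rho(m_\rho-\dim\rho)^2=\dim H-|W|\le0.$$
So $F1_v\cong kW$, $\dim H=|W|$, and $F^H=E$.

(b) First, $A^H=(\Sym(V)\otimes E)^G\cong\Sym(V)^W$. The $G$-equivariant
algebra map $F\#H\to\prod_w\End(F1_w)$ is injective, and both sides have
dimension $|G||W|$. Therefore
$$A\#H=\bigl(\Sym(V)\otimes(F\#H)\bigr)^G
\cong\bigl(\Sym(V)\otimes\End(kW)\bigr)^W\cong\Sym(V)\#W.$$

(c) Decompose $F1_v=\bigoplus_\rho\rho^*\otimes U_\rho$ under $W$ and $H$,
and use the $H$-module isomorphism $A\cong(\Sym(V)\otimes F1_v)^W$. The
trivial modules correspond because $1_v$ is invariant under both actions.
\end{proof}

\begin{theorem}
\label{thm6.3}
Let $H$ be a semisimple Hopf algebra acting inner faithfully on a noetherian
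regular algebra $A$. Then $A^H$ is commutative and almost factorial if and
only if $(A,H)\cong(\Sym(V)_F,H_{F,E})$ for an admissible pair. The fixed
subring is a polynomial ring exactly when $W$ is generated by reflections.
\end{theorem}

\begin{proof}
Suppose that $A^H$ is commutative and almost factorial. Apply Theorem
\ref{thm4.3} and put $E=F^H$, which is commutative by Lemma \ref{lem3.2}. We
saw in the proof of Proposition \ref{prop3.3} that $Z(F)\cap E=k$. The group
$G$ acts faithfully on $F$ by $H$-linear automorphisms. So Lemma
\ref{lem3.1}(b) gives $|G/T|\le|G|/\dim E$. Together with \eqref{6.0.1},
this shows that $(F,E)$ is admissible. We have $H\subset H_{F,E}$, and the
dimensions agree by \eqref{1.3.1}.

The converse follows from Proposition \ref{prop6.2}, since $\Sym(V)^W$ is
normal and its class group is killed by $|W|$. The last assertion is the
classical theorem.
\end{proof}

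Theorem \ref{thm0.2} follows from Theorem \ref{thm6.3} and Proposition
\ref{prop6.2}. Admissible pairs can be described in terms of groups alone.

\begin{proposition}
\label{prop6.4}
Let $F=\Ind_\Gamma^G\End(U)$. The admissible pairs $(F,E)$ are exactly those
given by the following data:
\begin{enumerate}
\item[(a)] an abelian normal subgroup $T$ of $G$ contained in $\Gamma$, with
a linear representation $t\mapsto u_t$ on $U$ that lifts the projective one;
\item[(b)] a $1$-cocycle $\lambda:G\to\widehat T$ such that
\begin{equation}
\label{6.4.1}
g(u_t)=\lambda_g(gtg^{-1})\,u_{gtg^{-1}}
\tag{6.4.1}
\end{equation}
holds in $\End(U)$ for all $g\in\Gamma$ and $t\in T$.
\end{enumerate}
Here $E\cong kT$ and $W=\{g\in G\mid\lambda_g=1\}$.
\end{proposition}

\begin{proof}
Given the data, let all of $G$ act on $E=kT$ by \eqref{6.4.1}. The
$\Gamma$-algebra map $E\to\End(U)$ is injective, because the operators
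representing $\Gamma$ form a basis of $\End(U)$. It induces a $G$-algebra
embedding $E\to F$. Each $t\in T$ acts as conjugation by $u_t$ on one simple
factor of $F$, and hence on all of them by equivariance. By \eqref{6.0.1}
the pair is admissible. The idempotent of the trivial character has
stabilizer $\{g\mid\lambda_g=1\}$.

Conversely, let $(F,E)$ be admissible. Then $T$ fixes $Z(F)$, so
$T\subset\Gamma$. All the spaces $1_vF1_w$ are nonzero. Hence each $t\in T$
is conjugation by a unique $u_t\in E$ with $u_t1_v=1_v$. The map
$t\mapsto u_t$ is multiplicative. The $u_t$ are linearly independent, as
above, so they form a basis of $E$. Finally, $g(u_t)$ is a scalar multiple
of $u_{gtg^{-1}}$, and these scalars define $\lambda$.
\end{proof}

\begin{example}
(a) If $T=1$, then $G=W$ and $H$ is a twist of $kW$. This is the only
possibility when $W$ has no nontrivial abelian normal subgroup, for instance
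when $W$ is $S_j$ with $j\ge5$ or the Weyl group of type $E_6$.

(b) If $T=W$, then $H$ is commutative and $\lambda$ induces a bijective
$1$-cocycle $G/T\to\widehat T$. When $W$ is generated by reflections we
obtain a dual reflection group. Compare the construction in \cite{Cr} from
solutions of the Yang-Baxter equation.

(c) Let $G=G(4,1,2)=\mu_4^2\rtimes S_2$, $\Gamma=\mu_4^2$ and $T=\mu_2^2$.
Write $\Gamma$ additively, and let $U$ have commutator pairing
$\langle(a,b),(c,d)\rangle=i^{ad-bc}$. The pairing is trivial on
$T\times T$. The induced map $\Gamma\to\widehat T$ is $S_2$-equivariant, so
it extends to a cocycle $\lambda$ that is trivial on $S_2$. Then
$W=G(2,1,2)$ is dihedral of order $8$ and $A\cong k_i[x_1,x_2]$. The algebra
$H\cong kW$ is noncommutative. As a Hopf algebra it is not a group algebra,
since the graded automorphism group of $A$ is abelian. By \cite{Ma} it is
the Kac-Paljutkin algebra; compare \cite{KKZ3}.
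\end{example}

\begin{theorem}
\label{thm6.6}
Let $H$ be a semisimple Hopf algebra acting inner faithfully on a noetherian
regular algebra $A$, with $A^H$ commutative. Then $A^H$ is a polynomial ring
if and only if it is almost factorial and the action is of reflection type.
\end{theorem}

\begin{proof}
Under either condition Theorem \ref{thm6.3} applies. By Proposition
\ref{prop6.2}(c), $f_{U_\rho}$ is the function $f_\rho$ of the action of $W$
on $\Sym(V)$. Let $W_0$ be the normal subgroup of $W$ generated by the
reflections. By Molien's formula, only the identity and the reflections
contribute to $f_\rho$ modulo $(1-t)^2$. So $f'_\rho(1)$ is unchanged if we
replace $W$ by $W_0$ and restrict $\rho$.

For $W_0$, the function $f_\rho$ is the Hilbert series of
$\Hom_{W_0}(\rho,C)$, where $C$ is the coinvariant algebra. This algebra is
the regular representation of $W_0$, and its trivial summand is $C_0$. Hence
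$f'_\rho(1)=0$ exactly when $W_0$ acts trivially on $\rho$. So the action is
of reflection type if and only if $W=W_0$.
\end{proof}

\begin{example}
\label{ex6.7}
An action of reflection type can have a singular fixed subring. Let
$$A=k\langle x,y\rangle/(x^2y-yx^2,\ xy^2-y^2x),$$
a noetherian regular algebra of dimension three. The relations allow us to
exchange two letters of a word that are two places apart. So a word is
determined by the numbers $i_1,i_2$ of $x$'s and $y$'s in odd places and the
numbers $j_1,j_2$ of $x$'s and $y$'s in even places. The only constraint is
$i_1+i_2-j_1-j_2\in\{0,1\}$.

The parities of these four numbers grade $A$ by a subgroup $\Pi$ of order
$16$ in $(\mathbb Z/2)^4\rtimes\mathbb Z/2$. Here the last factor records
the parity of the length and exchanges the $i$'s with the $j$'s. Let
$H=(k\Pi)^*$. Then
$$A^H=k[x^4,y^4,(xy)^2,(yx)^2]\cong k[z_1,z_2,z_3,z_4]/(z_1z_2-z_3z_4).$$
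This ring is singular and has class group $\mathbb Z$.

Consider a component in which $w$ of the four numbers are odd. Halving the
numbers and rounding down identifies its basis with the set of quadruples
satisfying $i_1+i_2-j_1-j_2=\delta$, for one fixed $\delta\in\{0,\pm1\}$.
Its Hilbert series is $t^w(1+t^4)(1-t^4)^{-3}$ if $\delta=0$, and
$2t^{w+2}(1-t^4)^{-3}$ otherwise. So $f_U$ is $t^w$ or $2t^{w+2}/(1+t^4)$.
In both cases $f'_U(1)=w$, and the action is of reflection type.
\end{example}

Part (c) of Theorem \ref{thm0.1} cannot hold for all regular fixed subrings,
as the trivial action on a cubic algebra shows. The restrictions on $H$ may
well hold in general.

\begin{question}
Let a semisimple Hopf algebra $H$ act inner faithfully on a noetherian
regular algebra $A$, and suppose only that $A^H$ is regular. Must $H$ be a
Hopf subalgebra of a twist of a finite group algebra? Is
$\Hilb(A,t)/\Hilb(A^H,t)$ always the Hilbert series of the coinvariant
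algebra of a classical reflection group?
\end{question}

\end{document}
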